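\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1:} {\em #2}\par\smallskip\noindent\ignorespaces}

\begin{document}

\title{Linear and subcubic balanceable graphs\\ without decomposition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Linear balanceable and subcubic balanceable graphs, {\it Journal of
Graph Theory}, 75:150--166, 2014], Aboulker, Radovanovi\'c, Trotignon,
Trunck and Vu\v{s}kovi\'c settled two cases of a conjecture of Conforti
and Rao. They found vertices of degree at most~2 in balanceable graphs
with no cycle of length~4, and vertices of degree~2 or twins in
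balanceable graphs of maximum degree~3. Their proofs rest on the
decomposition theorem for balanceable graphs. We give short direct
proofs of both results in full. The only tools are Menger's theorem and
the list of cubic graphs on at most eight vertices. For the first result
it turns out to be enough to exclude odd 3-path configurations.
\end{abstract}

\section{Introduction}

A {\em hole} is an induced cycle on at least four vertices, and a {\em
$k$-hole} is a hole on $k$ vertices. A bipartite graph is {\em balanced}
if the length of each of its holes is divisible by~4. It is {\em
balanceable} if its edges can be given weights $\pm1$ so that the total
weight of each hole is divisible by~4. These graphs encode the balanced
matrices of Berge~\cite{berge} and Truemper~\cite{truemper};
see~\cite{survey} for background.

\begin{conjecture}[Conforti and Rao~\cite{cr-lin}]\label{cr}
In a balanced graph with at least one edge, some edge is not the unique
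chord of a cycle.
\end{conjecture}

Let $R_{10}$ be the cycle $x_1x_2\ldots x_{10}x_1$ together with the five
edges $x_ix_{i+5}$. This graph is balanceable but not balanced, and each
of its edges is the unique chord of a cycle. The version of the
conjecture for balanceable graphs makes an exception for it.

\begin{conjecture}[Conforti, Cornu\'ejols and Vu\v{s}kovi\'c~\cite{survey}]\label{ccv}
If every edge of a balanceable graph is the unique chord of a cycle,
then every edge lies in a copy of $R_{10}$.
\end{conjecture}

A balanceable graph with no 4-hole is called {\em linear}, and a graph
of maximum degree at most~3 is called {\em subcubic}. Aboulker,
Radovanovi\'c, Trotignon, Trunck and Vu\v{s}kovi\'c~\cite{arttv} proved
both conjectures for linear and for subcubic graphs, along with a
conjecture of Morris, Spiga and Webb~\cite{msw} on twins in cubic
balanced graphs. All of this follows from their two main results,
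Theorems~4.2 and~5.1 of~\cite{arttv}. Their proofs, the only ones we
know of, start from the decomposition theorem of Conforti, Cornu\'ejols,
Kapoor and Vu\v{s}kovi\'c~\cite{cckv}, which builds on~\cite{ccr}, and
from two further decomposition theorems~\cite{cr-str,yannakakis}. They
go on to construct extreme decompositions along 2-joins, 6-joins and
double star cutsets, with the help of results from~\cite{cckv,tv}.

We prove the same two results (Theorems~\ref{linear} and~\ref{main}
below) with none of this machinery. All we need to know about
balanceable graphs is the parity observation recalled in
Section~\ref{forbidden}. The main idea is in Section~\ref{remote}: we
enlarge a connected set for as long as some cycle outside it has at most
one vertex adjacent to it. If there are no 4-holes and no vertices of
small degree, an odd 3-path configuration appears when the set can grow
no more. The linear case follows in a few lines in
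Section~\ref{seclinear}, under a weaker hypothesis than in~\cite{arttv}.
In Section~\ref{secsubcubic} we show that a smallest subcubic
counterexample has a part that is free of 4-holes and is attached by at
most four edges, and we apply the same lemma to that part.

Choosing a cycle so as to maximize a connected set that avoids it is the
method that Tutte~\cite{tutte} and Thomassen and Toft~\cite{tt} used to
find non-separating cycles. Our variant also limits the contact between
the cycle and the set. Working in a minimal side of a cut, as we do for
edge cuts in Section~\ref{secsubcubic}, is in the spirit
of~\cite{arttv}, and the corollaries are deduced from the theorems
essentially as in~\cite{arttv,msw}. Triangle-free graphs in which {\em
all} 3-path configurations are excluded were described, by means of
decomposition, by Radovanovi\'c and Vu\v{s}kovi\'c~\cite{rv}.

\subsection*{Terminology}

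Graphs are finite and simple, while multigraphs may have parallel edges.
To {\em contain} a graph means to have an induced copy of it. We often
identify a path, a cycle or a component with its vertex set. A nonempty
set $C\subseteq V(G)$ is {\em connected} if the subgraph $G[C]$ that it
induces is connected. We write $G\sm C$ for $G[V(G)\sm C]$, and $N(C)$
for the set of vertices outside $C$ with a neighbor in $C$. We set
$N[C]=C\cup N(C)$. The {\em sides} of a bipartite graph are the two
classes of a fixed bipartition. We use Menger's theorem, and the
standard fact that connectivity and edge-connectivity agree for subcubic
graphs (see~\cite{bm}).

\section{Forbidden configurations}\label{forbidden}

A {\em 3-path configuration} consists of two nonadjacent vertices and
three internally disjoint paths between them, any two of which induce a
hole. In a bipartite graph it is {\em odd} if the two vertices are on
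opposite sides. An {\em odd wheel} consists of a hole and a further
vertex, the {\em center}, whose number of neighbors in the hole is odd
and at least~3. The next lemma is the easy half of a theorem of
Truemper~\cite{truemper}. We use it without further mention.

\begin{lemma}
A balanceable graph contains neither an odd 3-path configuration nor an
odd wheel.
\end{lemma}

\begin{proof}
In an odd 3-path configuration each path has odd weight, so the weights
of the three holes add up to twice an odd number. In an odd wheel, the
weights of the holes through the center add up to the weight of the
remaining hole plus twice an odd number. In both cases some hole has
weight not divisible by~4.
\end{proof}

\section{Graphs with a remote cycle}\label{remote}

A cycle is {\em remote} from a set $C$ if it is disjoint from $C$ and has
at most one vertex in $N(C)$. In a bipartite graph, the vertex set of a
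remote cycle includes that of a remote hole.

\begin{lemma}\label{tree}
If no cycle of $G$ is remote from $C$, then every component $F$ of
$G\sm N[C]$ is a tree, and every vertex of $N(F)$ has exactly one
neighbor in~$F$.
\end{lemma}

\begin{proof}
A cycle in $F$, or in $F$ together with one vertex of $N(F)$, would be
remote from $C$.
\end{proof}

\begin{lemma}\label{key}
Let $G$ be a connected bipartite graph and $C_0$ a connected set such
that $G\sm C_0$ has no 4-hole and all vertices outside $C_0$ have degree
at least~3 in $G$. If some cycle is remote from $C_0$, then $G$ contains
an odd 3-path configuration.
\end{lemma}

\begin{proof}
Let $C\supseteq C_0$ be a maximal connected set from which some hole $H$
is remote. We may assume that $H$ has a vertex $s$ in $N(C)$. Indeed, if
it has none, take any $s\in N(C)$. As $H$ is not remote from
$C\cup\{s\}$, the vertex $s$ has at least two neighbors in $H$, and we
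replace $H$ by a hole made of $s$ and a subpath of $H$.

Let $a_1,a_2$ be the neighbors of $s$ in $H$, and let $F$ be the
component of $G\sm N[C\cup\{s\}]$ that includes the path
$H\sm\{a_1,s,a_2\}$. Every vertex of $N(F)$ is adjacent to $s$ or lies
in $N(C)$. By the maximality of $C$ and Lemma~\ref{tree},
\begin{equation}\label{star}
\text{$F$ is a tree, and each vertex of $N(F)$ has just one neighbor in $F$.}
\tag{$*$}
\end{equation}

Since $H$ has length at least~6, the path $H\sm\{a_1,s,a_2\}$ has an
interior vertex $c$ on the side opposite to $s$. Leave $c$ by an edge
not in $H$, and walk without turning back until the first vertex $t$
outside $F$. By~\eqref{star}, which applies to $a_1$ and $a_2$ as well
as to $t$, this gives a chordless path $R$ that meets $H$ only in $c$
and whose interior has no neighbor in $H\sm\{c\}$.

Suppose that $t$ is adjacent to $a_1$ or $a_2$, say to $a_1$. Let $H'$
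be the cycle formed by $R$, the edge $ta_1$ and the path of $H\sm\{s\}$
from $a_1$ to $c$. The component of $F\sm\{c\}$ that contains the
neighbor of $a_2$ is disjoint from $H'$, and contains a leaf $f$ of $F$.
This leaf has two neighbors in $N(F)$, and by~\eqref{star} neither is
$a_1$ or $t$. They cannot both be adjacent to $s$, or both to $a_1$, as
that would give a 4-hole. Nor can one be adjacent to $s$ and the other
to $a_1$, as $G$ is bipartite. So one of them, say $x$, is adjacent to
neither. Then $x\in N(C)$, and by~\eqref{star} $x$ has no neighbor in
$H'\sm\{t\}$. Hence $H'$ is remote from $C\cup\{x\}$, contrary to the
maximality of $C$.

So $t$ is adjacent to neither $a_1$ nor $a_2$. Extend $R$ by a shortest
path from $t$ to $s$ whose interior (possibly empty) lies in $C$. No
vertex of $C$ has a neighbor in $F\cup\{a_1,a_2\}$, so the extended path
and $H$ form a 3-path configuration between $c$ and $s$. It is odd by
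the choice of $c$.
\end{proof}

\section{Linear balanceable graphs}\label{seclinear}

The following theorem applies in particular to linear balanceable
graphs, for which it is Theorem~4.2 of~\cite{arttv}.

\begin{theorem}\label{linear}
Let $G$ be a bipartite graph on at least two vertices that contains no
4-hole and no odd 3-path configuration. Then at least two vertices of
$G$ have degree at most~2.
\end{theorem}

\begin{proof}
Suppose not. Then $G$ has an edge, and by passing to a component we may
assume that $G$ is connected. Let $r$ be a vertex of minimum degree, so
that all other vertices have degree at least~3. The graph
$G\sm N[\{r\}]$ is nonempty, because a neighbor of $r$ has a further
neighbor and $G$ has no triangle. Each of its vertices has at most one
neighbor in $N(r)$, because $G$ has no 4-hole. So it has minimum degree
at least~2, and hence has a cycle. Now Lemma~\ref{key} with $C_0=\{r\}$
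gives a contradiction.
\end{proof}

\begin{corollary}
Conjectures~\ref{cr} and~\ref{ccv} hold for graphs with no 4-hole.
\end{corollary}

\begin{proof}
By Theorem~\ref{linear}, a component with an edge has a vertex of
degree~1 or~2. An edge at such a vertex is not a chord of any cycle.
\end{proof}

\section{Subcubic balanceable graphs}\label{secsubcubic}

In a subcubic graph, the vertices of degree~3 are the {\em branch
vertices}. A {\em branch} is a path between two branch vertices whose
interior vertices have degree~2. It is {\em long} if its interior is
nonempty. Two branches with no common end are {\em non incident}. {\em
Twins} are two vertices of degree~3 with the same neighbors. Note that
twins in an induced subgraph of a subcubic graph are twins in the whole
graph. Our goal is Theorem~5.1 of~\cite{arttv}.

\begin{theorem}\label{main}
Let $G\neq R_{10}$ be a 2-connected subcubic balanceable graph with at
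least three branch vertices. Then $G$ has
\begin{enumerate}[(i)]
\item two vertices of degree~2 in non incident branches, or
\item a pair of twins and a vertex of degree~2, or
\item two disjoint pairs of twins.
\end{enumerate}
\end{theorem}

We begin with a lemma on 4-holes. Let $H=v_1v_2v_3v_4v_1$ be a 4-hole of
a subcubic graph $G$, where each $v_i$ has a neighbor $u_i$ outside $H$.
A {\em link} of $H$ is a pair of disjoint paths $P,Q$ of $G\sm H$ from
$\{u_1,u_3\}$ to $\{u_2,u_4\}$ such that $G[P\cup Q]$ has no 4-hole.

\begin{lemma}\label{link}
Let $G$ be subcubic and balanceable, and let $P,Q$ be a link of $H$ with
as few vertices as possible. Then the ends of $Q$ separate the interior
of $Q$ from $H$, and likewise for $P$.
\end{lemma}

\begin{proof}
Both paths are chordless. By symmetry, let $P$ run from $u_1$ to $u_2$
and $Q$ from $u_3$ to $u_4$.

\claim{1}{There is no edge between $P$ and $Q$.}
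Suppose there is one. As $G$ is subcubic, such edges form a matching.
Among them let $pq$ have its end $p$ earliest on $P$, and let $p'q'$
have its end $q'$ earliest on $Q$. If these two edges differ, then
$u_1PpqQu_4$ and $u_3Qq'p'Pu_2$ form a link. By minimality it uses all
of $P\cup Q$, so $pp'q'qp$ is a 4-hole, which is not allowed. Hence
$pq=p'q'$. By symmetry we may assume that $p$ is on the side of $v_1$.
Then $q$ is not, so $q\ne u_4$. Let $L$ be the chordless path
$v_1u_1PpqQu_3v_3$. If $p=u_2$, the hole $L\cup\{v_4\}$ and the center
$v_2$ form an odd wheel. Otherwise the hole $L\cup\{v_2\}$ and the path
$pPu_2v_2$ form an odd 3-path configuration. This proves Claim~1.

\medskip

Suppose that the lemma fails for $Q$. Then $G\sm(H\cup\{u_3,u_4\})$ has
a path from the interior of $Q$ to $P$. Take a shortest one, and let $x$
be its last vertex before $P$. Using this path and the interior of $Q$
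we find, for $i=3,4$, a chordless path $R_i$ from $x$ to $u_i$ that
avoids $H$, $P$ and the other end of $Q$, and in which only $x$ has
neighbors in $P$.

If $x$ has one neighbor in $P$, call it $m$. If it has two, reroute $P$
through $x$ between them and put $m=x$. If $m\notin\{u_1,u_2\}$, the
hole $P\cup\{v_1,v_2\}$ extends to a 3-path configuration between $m$
and $v_2$ by way of $R_3$ and $v_3$, and to one between $m$ and $v_1$ by
way of $R_4$ and $v_4$. One of the two is odd. So by symmetry $m=u_1$.
But then $v_1$ has three neighbors in the hole
$u_1xR_4u_4v_4v_3v_2u_2Pu_1$, and we have an odd wheel.
\end{proof}

A 2-connected subcubic graph $G$ other than a cycle is a subdivision of
a 2-edge-connected cubic multigraph $G^*$, whose vertices and edges are
the branch vertices and the branches of $G$. For $X\subseteq V(G^*)$,
let $d(X)$ be the number of edges of $G^*$ that leave $X$. If $d(X)=3$,
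then {\em shrinking} $X$ to a single vertex gives another
2-edge-connected cubic multigraph, and every graph that subdivides it is
2-connected.

The next lemma is the main case of Theorem~\ref{main}.

\begin{lemma}\label{rooted}
Let $G\ne R_{10}$ be a 2-connected subcubic balanceable graph with at
least three branch vertices. If some branch vertex $z$ is an end of
every long branch, then $G$ has a pair of twins.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Note that
$G^*\sm\{z\}$ is an induced subgraph of $G$.

\claim{1}{If $X$ and $V(G^*)\sm X$ both have at least two vertices, then
$d(X)\ge4$.}
Let $X$ be a minimal set that violates the claim and avoids $z$. Then
$|X|\ge3$, since $G^*\sm\{z\}$ is simple. If $e$ of the edges leaving
$X$ start at $x\in X$, minimality gives
$4\le d(X\sm\{x\})=d(X)+3-2e$. So $d(X)=3$, and the three edges start at
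distinct vertices $y_1,y_2,y_3$ of $X$. Also $G\sm X$ is connected,
since at least two edges leave each of its components.

In the graph formed by $G\sm X$ and its three edges to $y_1,y_2,y_3$,
take a shortest path $P$ from $y_1$ to $y_2$ and a shortest path from
$y_3$ to $P$. If the last vertex of the latter before $P$ has two
neighbors in $P$, reroute $P$ through it. We obtain an induced
subdivision of $K_{1,3}$ with leaves $y_1,y_2,y_3$. Together with $X$ it
induces a subgraph $G'$ of $G$ that subdivides the multigraph obtained
by shrinking $V(G^*)\sm X$. All long branches of $G'$ end at the shrunk
vertex. Since $G'$ has fewer branch vertices than $G$, it is a proper
subgraph, and so it is not cubic. By the minimality of $G$ it has twins,
a contradiction. This proves Claim~1.

\medskip

Thus $G^*$ is simple and 3-connected, and it has no triangle unless it
is $K_4$. The triangle-free cubic graphs on at most eight vertices are
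$K_{3,3}$, the cube, and the 8-cycle with its four long diagonals
(see~\cite{atlas}). Deleting any vertex from these leaves a pair of
twins, an odd wheel and a 5-cycle respectively, and from $K_4$ it leaves
a triangle. So $G^*$ is triangle-free and has at least ten vertices. In
particular every cycle of $G$ has at least four branch vertices. Below,
``4-hole'' always means a 4-hole of $G$; each is also a hole of $G^*$.

\claim{2}{The 4-holes are pairwise disjoint.}
Two 4-holes that meet share an edge, and they share no third vertex
because $G$ has no twins. So we may name them $x_2x_3x_8x_7x_2$ and
$x_3x_4x_9x_8x_3$. Let $D$ be their union. By Claim~1, the third
neighbors of $x_2,x_4,x_7,x_9$ in $G^*$ are outside $D$ and distinct.
Call them $x_1,x_5,x_6,x_{10}$ respectively.

A shortest path from $x_6$ to $x_{10}$ in $G^*\sm(D\cup\{x_1,x_5\})$,
closed up by $x_6x_7x_2x_3x_4x_9x_{10}$, would give a hole of $G$ in
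which $x_8$ has three neighbors. So $x_6$ and $x_{10}$ lie in different
components $A$ and $A'$ of that graph. We have $d(A)+d(A')\le 2+4$, so
by Claim~1 both components are single vertices. Hence $x_6$ and $x_{10}$
are adjacent to $x_1$ and $x_5$, and $G^*=R_{10}$.

Since $G\neq R_{10}$, some branch is long. Relabeling $R_{10}$ by a
rotation or reflection, we may assume that $z=x_1$ and that $x_1x_2$ or
$x_1x_6$ is long. In the first case the cycle
$x_1x_6x_7x_2x_3x_4x_9x_{10}x_1$ gives an odd wheel of $G$ with center
$x_8$. In the second, the paths $x_{10}x_1x_2x_7$, $x_{10}x_5x_6x_7$ and
$x_{10}x_9x_8x_7$ give an odd 3-path configuration of $G$. This proves
Claim~2.

\claim{3}{No 4-hole has a link.}
Let $P,Q$ be a smallest link of a 4-hole $H$. As $G^*$ is 3-connected,
Lemma~\ref{link} shows that no interior vertex of $Q$ is a branch
vertex. The cycle formed by $Q$ and two adjacent vertices of $H$ has at
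least four branch vertices, so $Q$ is a branch. So is $P$. One of the
two avoids $z$ and is therefore a single edge. This gives a second
4-hole that meets $H$, contrary to Claim~2. This proves Claim~3.

\medskip

Call a set {\em closed} if it includes every 4-hole that it meets. Let
$W$ be a minimal closed subset of $V(G^*)\sm\{z\}$ with $|W|\ge5$ and
$d(W)\le4$. There is such a set: take the complement of the 4-hole
through $z$, or of $\{z\}$ if there is no such hole. The set
$Z=V(G^*)\sm W$ is connected in $G^*$, since at least three edges leave
each of its components.

\claim{4}{$G[W]$ has no 4-hole.}
Let $H=v_1v_2v_3v_4v_1$ be one, and let $w_i$ be the third neighbor of
$v_i$ in $G^*$. By Claim~1, $w_1\ne w_3$ and $w_2\ne w_4$. Divide
$V(G^*)\sm H$ into {\em parts}: the set $Z$, the 4-holes in $W\sm H$,
and the remaining single vertices. Each part is closed, is connected in
$G^*$, and is left by at most four edges.

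Suppose that $G^*\sm H$ has two paths from $\{w_1,w_3\}$ to
$\{w_2,w_4\}$ such that no part meets both. Extend the corresponding
paths of $G$ along the branches $w_iv_i$ up to the neighbors of $H$, and
make them chordless. Every 4-hole other than $H$ lies within one part,
so we get a link, contrary to Claim~3. By Menger's theorem, applied to
$G^*\sm H$ with every part contracted, some part $T$ therefore meets all
paths of $G^*\sm H$ from $\{w_1,w_3\}$ to $\{w_2,w_4\}$.

Let $A$ be the union of the components of $G^*\sm(H\cup T)$ that meet
$\{w_1,w_3\}$, and let $k$ be the number of edges between $T$ and
$A\cup\{v_1,v_3\}$. Define $A'$ and $k'$ in the same way with the
indices $2,4$. Then $A\cap A'=\emptyset$ and $k+k'\le d(T)\le4$. There
are three possibilities.
\begin{itemize}
\item Both $w_1$ and $w_3$ are in $T$. Then $k=2$.
\item Exactly one is in $T$. Then $A\ne\emptyset$ and $k=d(A)\ge3$.
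\item Neither is in $T$. Then $k=d(A)-2\ge2$ by Claim~1.
\end{itemize}
The same holds for $k'$. So $k=k'=2$ and $d(T)=4$, and there is a set
$U\in\{T,A\}$ with $w_1,w_3\in U$ and $d(U)=4$. Similarly there is
$U'\in\{T,A'\}$ with $w_2,w_4\in U'$ and $d(U')=4$. Both are unions of
parts. If both include $Z$, then $U=U'=T=Z$, so no edge leaves $H\cup Z$
and $W=H$, which is impossible. So we may assume that $U\subseteq W\sm H$.

By the minimality of $W$ we have $|U|\le4$. Since $U$ spans
$(3|U|-4)/2$ edges and has two vertices $w_1,w_3$ on the same side, it
is a 4-hole in which $w_1$ and $w_3$ are nonadjacent. As $G^*$ is
3-edge-connected, $G$ has a path from $H$ to $U$ that uses neither
$v_1w_1$ nor $v_3w_3$. Let $R$ be a shortest one. By symmetry it runs
from $v_2$ to a vertex $y\in U\sm\{w_1,w_3\}$, and by Claim~2 it is not
a single edge. Then $R$, $v_2v_1w_1y$ and $v_2v_3w_3y$ form an odd
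3-path configuration. This proves Claim~4.

\medskip

The set $C_0=V(G)\sm W$ is connected in $G$, and $S=N(C_0)$ has at most
four vertices. By Claim~4 and Lemma~\ref{key}, no cycle is remote from
$C_0$. So by Lemma~\ref{tree}, each component $F$ of $G[W\sm S]$ is a
tree with $|F|+2$ distinct neighbors in $S$. It is thus either a vertex,
with three neighbors on one side, or an edge, with two neighbors on each
side. Two components would be of the same kind and would create a
4-hole. Hence $|W|\le6$, and so the 4-hole-free bipartite graph $G[W]$
is a forest or a 6-hole. But it has at least $(3|W|-4)/2>|W|$ edges, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that (i) fails, so that any two long branches have a common end.

\medskip
\noindent{\bf Case 1:} $G$ has a vertex of degree~2.

\noindent
We show that $G$ has twins, which gives~(ii). By Lemma~\ref{rooted} we
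may assume that no vertex is an end of all long branches. Then their
ends form a triangle $X=\{x,y,z\}$ of $G^*$, and $d(X)=3$ as $G^*$ has
no bridge. If $G^*$ has four vertices, then $G$ is an odd wheel. So it
has at least six. Deleting the interior of the long branch $xy$ from $G$
leaves a subdivision of the multigraph obtained by shrinking $X$. This
graph is not cubic and all its long branches end at $z$, so it has twins
by Lemma~\ref{rooted}.

\medskip
\noindent{\bf Case 2:} $G$ is cubic.

\noindent
By Lemma~\ref{rooted}, $G$ has twins $u,u'$. Since $K_{3,3}$
satisfies~(iii), we may assume that $G$ has at least eight vertices. The
graph $G\sm\{u'\}$ subdivides the multigraph obtained by shrinking
$N[\{u,u'\}]$. It is not cubic and all its long branches end at $u$, so
it has a pair of twins by Lemma~\ref{rooted}. This pair avoids $u$, for
otherwise three vertices would have the same neighbors and $G$ would be
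$K_{3,3}$. So (iii) holds.
\end{proof}

\begin{corollary}\label{twins}
A connected cubic balanceable graph other than $R_{10}$ has no cut
vertex and has two disjoint pairs of twins.
\end{corollary}

\begin{proof}
A cubic bipartite graph has no bridge: after deleting one, the edges of
a component that contains an end of it would number $0$ modulo~3 when
counted from one side, and $2$ when counted from the other. So the graph
is 2-connected and Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}
Conjectures~\ref{cr} and~\ref{ccv} hold for subcubic graphs.
\end{corollary}

\begin{proof}
Since $R_{10}$ is not balanced, it is enough to consider a connected
subcubic balanceable graph $G\ne R_{10}$ with at least one edge, and to
find an edge that is not the unique chord of a cycle. Any edge at a
vertex of degree at most~2 will do. If there is no such vertex, then by
Corollary~\ref{twins} there are twins $u,u'$. Let $v$ be a neighbor of
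$u$. A cycle with chord $uv$ passes through all neighbors of $u$ and
$v$, and hence through $u'$ and its three neighbors. So it has a second
chord at $u'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arttv} P.~Aboulker, M.~Radovanovi\'c, N.~Trotignon, T.~Trunck
and K.~Vu\v{s}kovi\'c. Linear balanceable and subcubic balanceable
graphs. {\it Journal of Graph Theory}, 75:150--166, 2014. Theorem
numbers refer to arXiv:1309.1961.

\bibitem{berge} C.~Berge. Sur certains hypergraphes g\'en\'eralisant les
graphes bipartites. In {\it Combinatorial Theory and its Applications
I}, pages 119--133. North-Holland, 1970.

\bibitem{bm} J.A.~Bondy and U.S.R.~Murty. {\it Graph Theory}. Springer,
2008.

\bibitem{cckv} M.~Conforti, G.~Cornu\'ejols, A.~Kapoor and
K.~Vu\v{s}kovi\'c. Balanced $0,\pm1$ matrices, I and II. {\it Journal of
Combinatorial Theory, Series B}, 81:243--274 and 275--306, 2001.

\bibitem{ccr} M.~Conforti, G.~Cornu\'ejols and M.R.~Rao. Decomposition
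of balanced matrices. {\it Journal of Combinatorial Theory, Series B},
77:292--406, 1999.

\bibitem{survey} M.~Conforti, G.~Cornu\'ejols and K.~Vu\v{s}kovi\'c.
Balanced matrices. {\it Discrete Mathematics}, 306:2411--2437, 2006.

\bibitem{cr-str} M.~Conforti and M.R.~Rao. Structural properties and
recognition of restricted and strongly unimodular matrices. {\it
Mathematical Programming}, 38:17--27, 1987.

\bibitem{cr-lin} M.~Conforti and M.R.~Rao. Structural properties and
decomposition of linear balanced matrices. {\it Mathematical
Programming}, 55:129--168, 1992.

\bibitem{msw} J.~Morris, P.~Spiga and K.~Webb. Balanced Cayley graphs
and balanced planar graphs. {\it Discrete Mathematics}, 310:3228--3235,
2010.

\bibitem{rv} M.~Radovanovi\'c and K.~Vu\v{s}kovi\'c. A class of
three-colorable triangle-free graphs. {\it Journal of Graph Theory},
72:430--439, 2013.

\bibitem{atlas} R.C.~Read and R.J.~Wilson. {\it An Atlas of Graphs}.
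Oxford University Press, 1998.

\bibitem{tt} C.~Thomassen and B.~Toft. Non-separating induced cycles in
graphs. {\it Journal of Combinatorial Theory, Series B}, 31:199--224,
1981.

\bibitem{tv} N.~Trotignon and K.~Vu\v{s}kovi\'c. Combinatorial
optimization with 2-joins. {\it Journal of Combinatorial Theory, Series
B}, 102:153--185, 2012.

\bibitem{truemper} K.~Truemper. Alpha-balanced graphs and matrices and
GF(3)-representability of matroids. {\it Journal of Combinatorial
Theory, Series B}, 32:112--139, 1982.

\bibitem{tutte} W.T.~Tutte. How to draw a graph. {\it Proceedings of the
London Mathematical Society}, 13:743--767, 1963.

\bibitem{yannakakis} M.~Yannakakis. On a class of totally unimodular
matrices. {\it Mathematics of Operations Research}, 10:280--304, 1985.

\end{thebibliography}

\end{document}
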